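\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rt}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ass}{\operatorname{Ass}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

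\title[The Lech--Hironaka inequality]{The Lech--Hironaka inequality for flat extensions with quadratic fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\m) \rt (B,\n)$ be a flat local homomorphism with separable residue field extension and let $G$ be the associated graded ring of the fiber $B/\m B$. Lech and Hironaka asked whether a sum transform of the Hilbert function of $A$ is bounded by the corresponding one of $B$. We show that the answer is yes whenever $G$ is defined by quadrics, for instance when $G$ is Koszul, and that no sum transform is needed: $\ell(\m^n/\m^{n+1}) \leq \ell(\n^n/\n^{n+1})$ for all $n$. The version which takes the dimension of the fiber into account holds if in addition $\depth G \geq \dim G - 1$. Both statements follow from a sharp lower bound for the Hilbert series of $B$. There is no restriction on $A$ or on the characteristic.
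\end{abstract}

\maketitle

\section*{Introduction}
Let $(A,\m) \rt (B,\n)$ be a flat local homomorphism of Noetherian local rings. Let $\ov{B} = B/\m B$ be its fiber and set $d = \dim \ov{B}$. We write $G(A) = \bigoplus_{n \geq 0}\m^n/\m^{n+1}$ for the \emph{associated graded ring} of $A$ and
\[
H_A(z) = \sum_{n \geq 0}\ell(\m^n/\m^{n+1})z^n
\]
for its \emph{Hilbert series}. Power series are compared coefficient by coefficient. One expects $B$ to be at least as singular as $A$. For multiplicities this is Lech's conjecture $e(A) \leq e(B)$, see \cite{L1}. It was proved by Ma in equicharacteristic dimension three \cite{Ma1} and for standard graded base rings over a perfect field \cite{Ma2}, and a proof in general is given in the recent preprint \cite{OAI}.

The multiplicity records only the leading term of the Hilbert polynomial. The corresponding problem for the whole Hilbert function concerns the \emph{Lech--Hironaka inequalities}
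\begin{equation*}
\frac{H_A(z)}{(1-z)^{d+i}} \ \leq \ \frac{H_B(z)}{(1-z)^{i}}. \tag{LH$_i$}
\end{equation*}
Clearly (LH$_i$) implies (LH$_{i+1}$), and each of them implies $e(A) \leq e(B)$. The question whether (LH$_i$) holds for some $i$ goes back to Lech \cite{L2}, see also \cite{LL}. Hironaka \cite{Hi} asked whether it holds for $i = 1$. We refer to the monograph \cite{Her} for an account of the problem.

The following cases are the ones closest to this paper. Lech \cite{L2} proved the inequality for embedding dimensions, and he proved (LH$_1$) when $\ov{B}$ is a zero-dimensional complete intersection. B.~Herzog \cite{Her} studied the problem through the normal module $\Hom_S(I,S/I)$, where $G(\ov{B}) = S/I$ and $S$ is a polynomial ring. If this module vanishes in degrees $\leq -2$ then $G(B)$ is flat over $G(A)$ and (LH$_0$) follows. This vanishing often fails when $I$ is generated by quadrics; it fails already for $I = (X^2)$. Richter \cite{Ri} used Herzog's methods to treat Artinian fibers for which $I$ is generated by quadratic \emph{monomials}. For residually rational maps of algebras over a field he obtained (LH$_i$) with $i = \edim \ov{B} + 1$.

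In this paper we treat arbitrary ideals generated by quadrics, and we obtain the best possible value $i = 0$. Assume that the residue field extension is separable and set
\[
\delta = \edim A + \edim \ov{B} - \edim B.
\]
Our main result, Theorem \ref{main}, says that if $I$ is generated by quadrics then
\[
H_B(z) \ \geq \ H_A(z)\cdot\frac{H_{\ov{B}}(z)}{(1+z)^\delta} \ \geq \ \frac{H_A(z)}{(1-z)^c}, \qquad c = \min\{d,\ \depth G(\ov{B}) + 1\}.
\]
So $H_A \leq H_B$ for every such fiber. Moreover (LH$_0$) holds if $\depth G(\ov{B}) \geq d-1$, and in particular if $d \leq 1$. The first inequality is sharp, see Example \ref{sharp}. The theorem is proved under a weaker hypothesis on $I$, which also includes Herzog's vanishing condition. We do not settle the questions of Lech and Hironaka for arbitrary fibers. Example \ref{cubic} shows that the first inequality does not extend to that generality.

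The proof has three steps. We give weight two to $\delta$ of the generators of $\m$, and show that $H_B$ is the product of $H_{\ov{B}}$ and the Hilbert series of the resulting filtration of $A$. The idea of changing the filtration of the base so as to get a flat map of graded rings is Herzog's \cite{Her}; we give a direct proof of what we need. We also show that the change of weights costs at most a factor $(1+z)^\delta$, in each degree separately. Finally we show that the fiber always makes up for this loss, that is, $H_{\ov{B}}(z)/(1+z)^\delta$ has non-negative coefficients. Here an argument of Vasconcelos \cite{V} shows that $G(\ov{B})$ has finite projective dimension over a complete intersection of $\delta$ quadrics, and we then tensor with an Ulrich module. Ulrich modules and their asymptotic versions have been used in this way to bound multiplicities and lengths, see \cite{Ha}, \cite{IMW} and \cite{Ma2}.

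The paper is organized as follows. Section one introduces our hypothesis on the fiber and reduces the problem to complete rings with the same residue field. The change of weights is studied in section two and the product formula is proved in section three. Section four contains the positivity result for the fiber. In section five we prove the main theorem and give some consequences and examples.

\section{Preliminaries}
All local rings are commutative and Noetherian. We denote length by $\ell(-)$, the minimal number of generators by $\mu(-)$ and embedding dimension by $\edim$. A non-positive power of an ideal is understood to be the unit ideal. If $E$ is a graded vector space with finite dimensional components then $H_E(z) = \sum_n \dim E_n\, z^n$.

\begin{s}\label{Q}\emph{The condition on the fiber.}

Let $S = k[X_1,\ldots,X_e]$ be a standard graded polynomial ring over a field, let $I \subseteq (X_1,\ldots,X_e)^2$ be a homogeneous ideal and set $G = S/I$. We say that $G$ satisfies (Q) if the following holds.
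\begin{enumerate}
\item[(Q)] If $\phi \colon I \rt G$ is a homogeneous $S$-linear map of degree $\leq -2$ and $\phi(I_2) = 0$, then $\phi = 0$.
\end{enumerate}
Note that a map of degree $\leq -3$ automatically vanishes on $I_2$. Condition (Q) holds in each of the following cases.
\begin{enumerate}[\rm (a)]
\item $I$ is generated by quadrics. This includes all Koszul algebras $G$.
\item More generally, $I_\p = (I_2S)_\p$ for every $\p \in \Ass_S G$. Indeed in this case $\Hom_S(I/I_2S, G) = 0$.
\item $\Hom_S(I,G)_j = 0$ for all $j \leq -2$.
\end{enumerate}
\end{s}

\begin{s}\label{reduction}\emph{Reduction to equal residue fields.}

Let $(A,\m,k) \rt (B,\n,l)$ be flat and local, with $l$ separable over $k$. Passing to completions preserves flatness and does not change $H_A$, $H_B$ or $G(\ov{B})$. So assume that $A$ and $B$ are complete.

By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA} there is a flat local map $A \rt A'$, with $A'$ complete, such that $\m A'$ is the maximal ideal of $A'$ and $A'/\m A' = l$. Then $H_{A'} = H_A$. Since $l$ is separable over $k$, the map $A \rt A'$ is formally smooth for the adic topologies, see \cite[$0_{\mathrm{IV}}$, 19.7.1]{EGA}. Hence $A' \rt l = B/\n$ lifts to a local homomorphism of $A$-algebras $A' \rt B$. Its fiber is $\ov{B}$. It is flat by the local criterion, because
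\[
\Tor_1^{A'}(l,B) = \Tor_1^{A'}(k\otimes_A A',B) \cong \Tor_1^A(k,B) = 0.
\]
Thus in comparing Hilbert series we may assume that $A$ and $B$ are complete and have the same residue field.
\end{s}

\begin{s}\label{order}
We need the case of first syzygies in the order ideal theorem of Evans and Griffith, see \cite{EG} and \cite[Section 9.5]{BH}. It reads as follows.

\emph{Let $(T,\mathfrak{t})$ be a Cohen-Macaulay local ring containing a field and let $\bb$ be a proper ideal of finite projective dimension. Then every element of $\bb \setminus \mathfrak{t}\bb$ is a non-zerodivisor on $T$.}

By localizing at the homogeneous maximal ideal we get the same statement for homogeneous minimal generators of homogeneous ideals in standard graded Cohen-Macaulay algebras over a field.
\end{s}

\section{Giving an element weight two}
In this section $(A,\m)$ is an arbitrary local ring. We estimate how the Hilbert series of a filtration changes when an element of $\m$ is moved to degree two.

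\begin{s}
By a \emph{filtration} of $A$ we mean a descending family of ideals $\bb = \{\bb_n\}_{n \in \Z}$ with $\bb_n = A$ for $n \leq 0$ and $\m\bb_n \subseteq \bb_{n+1}$ for all $n$. Then $\m^n \subseteq \bb_n$, so we can define $H_\bb(z) = \sum_{n \geq 0}\ell(\bb_n/\bb_{n+1})z^n$. For $u \in \m$ set
\[
\bb'_n = \sum_{i \geq 0}u^i\bb_{n-2i}.
\]
It is immediate that $\bb' = \{\bb'_n\}$ is again a filtration.
\end{s}

\begin{proposition}\label{one}
With notation as above, $(1+z)H_{\bb'}(z) \geq H_\bb(z)$.
\end{proposition}
\begin{proof}
Fix $n \geq 0$. The coefficient of $z^n$ on the left is $\ell(\bb'_{n-1}/\bb'_{n+1})$. Consider the module of finite length $N = \bb'_{n-1}/\bb_{n+1}$. Since $\bb'_{n+1} = \bb_{n+1} + u\bb'_{n-1}$ we have $N/uN = \bb'_{n-1}/\bb'_{n+1}$. Since $\bb_n \subseteq \bb'_{n-1}$ and $u\bb_n \subseteq \bb_{n+1}$, the module $(0 :_N u)$ contains $\bb_n/\bb_{n+1}$. Therefore
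\[
\ell(\bb'_{n-1}/\bb'_{n+1}) = \ell(N/uN) = \ell(0 :_N u) \geq \ell(\bb_n/\bb_{n+1}). \qedhere
\]
\end{proof}

\begin{corollary}\label{many}
Let $U = (u_1,\ldots,u_\delta) \subseteq \m$ and set $\af_n = \sum_{i \geq 0}U^i\m^{n-2i}$. Then
\[
(1+z)^\delta H_\af(z) \geq H_A(z).
\]
\end{corollary}
\begin{proof}
The filtration $\af$ is obtained from the $\m$-adic one by applying the operation $\bb \mapsto \bb'$ for $u_1,\ldots,u_\delta$ in turn. Apply Proposition \ref{one} at each step.
\end{proof}

\section{A product formula}
In this section we compute the Hilbert series of $B$ in terms of a filtration of the kind considered in Corollary \ref{many}.

\begin{s}\label{setup}
Let $(A,\m) \rt (B,\n)$ be a flat local homomorphism of complete local rings with the same residue field $k$. Set $e = \edim \ov{B}$ and $R = A[[X_1,\ldots,X_e]]$. Lifting minimal generators of the maximal ideal of $\ov{B}$ we can write $B = R/J$, where the image of $J$ in $k[[X]]$ is contained in $(X)^2$. Accordingly we write $G = G(\ov{B}) = S/I$ with $S = k[X]$ and $I \subseteq (X)^2$.

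Each $f \in J$ has the form
\begin{equation}\label{shape}
f = f(0) + \sum_{i} a_iX_i + h \quad \text{with} \ f(0), a_i \in \m \ \text{and} \ h \in (X)^2.
\end{equation}
So the ideal $\uf = \{f(0) \mid f \in J\}$ of $A$ satisfies $\uf B \subseteq \n^2$. Set $\delta = \dim_k (\uf + \m^2)/\m^2$. By (\ref{shape}) we have $\n/\n^2 \cong \m/(\uf + \m^2) \oplus k^e$, and hence
\[
\delta = \edim A + \edim \ov{B} - \edim B.
\]
Choose $u_1,\ldots,u_\delta \in \uf$ whose classes form a basis of $(\uf+\m^2)/\m^2$ and let $\af = \{\af_n\}$ be the filtration in Corollary \ref{many}. Then
\[
\af_1 = \m, \quad \af_2 = \uf + \m^2, \quad \af_3 \subseteq \m^2, \quad \af_i\af_j \subseteq \af_{i+j} \quad \text{and} \quad \af_nB \subseteq \n^n.
\]
Set $V_n = \af_n/\af_{n+1}$ and let $\Gamma$ be the graded $k$-algebra $\bigoplus_{n \geq 0}V_n$.
\end{s}

\begin{theorem}\label{product}
In the situation of \ref{setup}, assume that $G$ satisfies \textup{(Q)}. Then
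\begin{enumerate}[\rm (1)]
\item $H_B(z) = H_\af(z)H_G(z)$.
\item There is a surjection of graded $S$-modules $I \rt G(-2)^\delta$.
\end{enumerate}
\end{theorem}

We prove this by passing from the fiber to $B$ through a sequence of first order extensions.

\begin{s}\label{tower}
For $n \geq 0$ set $R^{(n)} = (A/\af_n)[[X]]$ and $B^{(n)} = B/\af_nB = R^{(n)}/J^{(n)}$. Thus $B^{(0)} = 0$ and $B^{(1)} = \ov{B}$. Define a multiplicative filtration of $R$ by
\[
F^jR = \Big\{ \sum_\gamma a_\gamma X^\gamma \ \Big| \ a_\gamma \in \af_{j - |\gamma|} \ \text{for all} \ \gamma \Big\},
\]
and let $F^jR^{(n)}$ be its image in $R^{(n)}$. By (\ref{shape}) we have $J \subseteq F^2R$. The associated graded ring of $R^{(n)}$ for this filtration is $\Gamma^{(n)}[X]$, where $\Gamma^{(n)} = \Gamma/\Gamma_{\geq n}$.

Since $\m^i \subseteq \af_i$ and $\af_iB \subseteq \n^i$ for all $i$, the image of $F^jR$ in $B$ is exactly $\n^j$. So we have an exact sequence
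\begin{equation}\label{pres}
0 \rt I^{(n)} \rt \Gamma^{(n)}[X] \rt G(B^{(n)}) \rt 0, \quad \text{where} \quad I^{(n)}_j = \frac{J^{(n)}\cap F^jR^{(n)}}{J^{(n)}\cap F^{j+1}R^{(n)}}.
\end{equation}
Let $K_n = \af_nB/\af_{n+1}B$ be the kernel of $B^{(n+1)} \rt B^{(n)}$. As $B$ is flat over $A$ we have $K_n \cong V_n\otimes_k\ov{B}$. Therefore
\[
\n^jK_n/\n^{j+1}K_n \cong V_n\otimes_k G_j \quad \text{for all} \ j \in \Z.
\]
\end{s}

\begin{proposition}\label{strict}
Assume that $G$ satisfies \textup{(Q)}. Then for every $n \geq 0$ we have
\begin{equation*}
K_n \cap \n^jB^{(n+1)} = \n^{j-n}K_n \quad \text{for all} \ j. \tag{$*_n$}
\end{equation*}
Moreover, for every $n \geq 1$ the ring $G(B^{(n)})$ is a free $\Gamma^{(n)}$-module and $G(B^{(n)})/\Gamma_+G(B^{(n)}) = G$.
\end{proposition}
\begin{proof}
The equality $(*_0)$ is trivial. Let $n \geq 1$ and assume $(*_i)$ for all $i < n$. We first prove the assertion on $G(B^{(n)})$ and then prove $(*_n)$.

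For $i < n$ the equality $(*_i)$ gives an exact sequence
\[
0 \rt V_i\otimes_k G(-i) \rt G(B^{(i+1)}) \rt G(B^{(i)}) \rt 0,
\]
in which the image of the first map is $V_i\cdot G(B^{(i+1)})$. It follows that $G(B^{(n)})/\Gamma_+G(B^{(n)}) = G$ and that the Hilbert series of $G(B^{(n)})$ is $H_{\Gamma^{(n)}}H_G$. By the graded Nakayama lemma, homogeneous lifts of a homogeneous $k$-basis of $G$ generate $G(B^{(n)})$ over $\Gamma^{(n)}$. Comparing Hilbert series we see that they form a basis. In particular (\ref{pres}) remains exact modulo $\Gamma_+$, so
\begin{equation}\label{fiber}
I^{(n)}/\Gamma_+I^{(n)} \cong I.
\end{equation}

We turn to $(*_n)$. The inclusion $\supseteq$ holds since $\af_nB \subseteq \n^n$. By the Artin-Rees lemma there is a least integer $w \geq n$ such that
\begin{equation}\label{AR}
K_n \cap \n^jB^{(n+1)} \subseteq \n^{j-w}K_n \quad \text{for all} \ j.
\end{equation}
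We have to show that $w = n$. Suppose that $w > n$. We will construct a map whose existence contradicts (Q).

Let $f \in J^{(n)}\cap F^jR^{(n)}$. Choose a lift $\wt{f} \in F^jR^{(n+1)}$ of $f$. The image of $\wt{f}$ in $B^{(n+1)}$ lies in $K_n\cap\n^jB^{(n+1)}$, and hence in $\n^{j-w}K_n$. Let
\[
\psi(f) \in \n^{j-w}K_n/\n^{j-w+1}K_n = V_n\otimes_k G_{j-w}
\]
be its class. Two choices of $\wt{f}$ differ by a power series with coefficients in $V_n$ which involves only monomials of degree $\geq j-n$. The image of such a series lies in $\n^{j-n}K_n$, and this is contained in $\n^{j-w+1}K_n$ since $w > n$. So $\psi(f)$ is independent of the lift. If $f \in F^{j+1}R^{(n)}$ we may take $\wt{f} \in F^{j+1}R^{(n+1)}$, and then $\psi(f) = 0$ by (\ref{AR}). Thus we obtain a homogeneous map
\[
\psi \colon I^{(n)} \rt V_n\otimes_k G \quad \text{of degree} \ -w.
\]
Here $V_n$ is placed in degree zero. If $r \in F^iR^{(n+1)}$ then $r\wt{f}$ is a lift of $rf$ in $F^{i+j}R^{(n+1)}$, and $r$ acts on $K_n$ through its image in $k[[X]]$. Hence $\psi$ is $\Gamma^{(n)}[X]$-linear, with $\Gamma_+$ acting as zero on the target. By (\ref{fiber}) it induces an $S$-linear map $\ov{\psi}\colon I \rt V_n\otimes_k G$ of degree $-w \leq -2$.

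\textit{Claim 1}: $\ov{\psi} \neq 0$.

By the minimality of $w$ there exist $j$ and $b \in K_n\cap\n^jB^{(n+1)}$ with $b \notin \n^{j-w+1}K_n$. Choose $\wt{f} \in F^jR^{(n+1)}$ mapping to $b$. Its image $f$ in $R^{(n)}$ lies in $J^{(n)}\cap F^jR^{(n)}$, and $\psi(f) \neq 0$.

\textit{Claim 2}: $\ov{\psi}(I_2) = 0$.

If $w \geq 3$ this is clear, as $G_{2-w} = 0$. If $w = 2$ then $n = 1$. In this case an element of $I_2$ is represented by the image in $R^{(1)}$ of some $f \in J$. Since $J \subseteq F^2R$, we may use the image of $f$ in $R^{(2)}$ as the lift. It maps to zero in $B^{(2)}$, which proves the claim.

Composing $\ov{\psi}$ with a suitable linear form on $V_n$ we get a non-zero map $I \rt G$ of degree $\leq -2$ which vanishes on $I_2$. This contradicts (Q). So $w = n$ and $(*_n)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
(1) By Proposition \ref{strict} we have $H_{B^{(n)}} = H_{\Gamma^{(n)}}H_G$ for all $n \geq 1$. Modulo $z^n$ the left side equals $H_B$, because $\af_nB \subseteq \n^n$, and the right side equals $H_\af H_G$. As $n$ is arbitrary, (1) follows.

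(2) Set $D = \Gamma^{(3)}/V_1\Gamma^{(3)}$. Then $D = k\oplus W$, where
\[
W = V_2/V_1^2 = \af_2/(\m^2 + \af_3) = (\uf+\m^2)/\m^2
\]
has dimension $\delta$ and lies in degree two. By Proposition \ref{strict} the ring $C = G(B^{(3)})\otimes_{\Gamma^{(3)}}D$ is free over $D$ and $C/WC = G$. So $WC \cong G(-2)^\delta$ as graded $S$-modules. The natural map $S \subseteq D[X] \rt C$ restricts to a map of graded $S$-modules $\phi \colon I \rt WC$.

Let $f \in J$ and let $q \in I_2$ be the quadratic part of the image of $f$ in $k[[X]]$. By (\ref{shape}) the class of $f$ in $F^2R/F^3R$ maps to $q + [f(0)]$ in $D[X]$, where $[f(0)]$ is the class of $f(0)$ in $W$. This element is zero in $C$, so $\phi(q) = -[f(0)]$. The classes $[f(0)]$ span $W$, and $W$ generates the $S$-module $WC$. Hence $\phi$ is surjective.
\end{proof}

\section{Quadrics which are free in the conormal module}
In this section we show that the surjection in Theorem \ref{product}(2) forces a factorization of the Hilbert series of $G$. Condition (Q) plays no role here.

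\begin{theorem}\label{positive}
Let $S = k[X_1,\ldots,X_e]$ and let $G = S/I$ with $I \subseteq (X)^2$ homogeneous. Set $g = \depth G$ and $d = \dim G$. Assume that there is a surjection of graded $S$-modules $\phi \colon I \rt G(-2)^\delta$. Write
\[
\frac{H_G(z)}{(1+z)^\delta} = \frac{\sum_{j \geq 0}p_jz^j}{(1-z)^g}.
\]
Then $p_0 = 1$ and all the $p_j$ are non-negative integers. If $g < d$ then $p_j \geq 1$ for all $j$.
\end{theorem}

Let $\phi_1,\ldots,\phi_\delta \colon I \rt G(-2)$ be the components of $\phi$. Since $\phi$ is surjective we can choose $q_1,\ldots,q_\delta \in I_2$ with $\phi_i(q_i) = 1$ and $\phi_i(q_j) = 0$ for $i \neq j$. Set $T_j = S/(q_1,\ldots,q_j)$ for $0 \leq j \leq \delta$. The proof of the theorem rests on two propositions. The splitting used in the first one is due to Vasconcelos \cite{V}.

\begin{proposition}\label{fpd}
For $0 \leq j \leq \delta$ the sequence $q_1,\ldots,q_j$ is $S$-regular and $\pd_{T_j}G < \infty$.
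\end{proposition}
\begin{proof}
We use induction on $j$, the case $j = 0$ being clear. Assume the result for some $j < \delta$. Set $\bb = IT_j$ and $q = q_{j+1}$. The ring $T_j$ is Cohen-Macaulay and $\bb$ has finite projective dimension over it.

As $\phi_{j+1}$ vanishes on $(q_1,\ldots,q_j)$ it induces a map $\rho \colon \bb \rt G(-2)$ with $\rho(q) = 1$. In particular $q$ is a minimal generator of $\bb$. By \ref{order} it is a non-zerodivisor on $T_j$, and hence also on $\bb$. So a finite free resolution of $\bb$ over $T_j$ remains exact modulo $q$. Thus $\bb/q\bb$ has finite projective dimension over $T_{j+1}$.

Multiplication by $q$ gives a map $G(-2) = (T_j/\bb)(-2) \rt \bb/q\bb$. Since $qG = 0$, the map $\rho$ factors through $\bb/q\bb$, and it yields a left inverse of this map. So $G(-2)$ is a direct summand of $\bb/q\bb$. Therefore $\pd_{T_{j+1}}G < \infty$.
\end{proof}

The second proposition is the existence of Ulrich modules over complete intersections of quadrics, see \cite{BEH} and \cite{HUB}. We include the short construction.

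\begin{proposition}\label{ulrich}
For $0 \leq j \leq \delta$ there is a graded maximal Cohen-Macaulay $T_j$-module $N_j$, generated in degree zero, with
\[
H_{N_j}(z) = \frac{m_j}{(1-z)^{e-j}} \quad \text{for some integer} \ m_j \geq 1.
\]
\end{proposition}
\begin{proof}
For each quadric $q \in S$ there is a square matrix $\Phi$ of linear forms with $\Phi^2 = q\cdot\mathrm{id}$. Indeed $q$ is a sum of products of two linear forms, the $1\times 1$ zero matrix works for $q = 0$, and if $\Phi^2 = q\cdot\mathrm{id}$ and $y,y'$ are linear forms then
\[
\begin{pmatrix} \Phi & y\cdot\mathrm{id} \\ y'\cdot\mathrm{id} & -\Phi \end{pmatrix}^2 = (q + yy')\cdot\mathrm{id}.
\]

Take $N_0 = S$. Suppose that $N_j$ has been constructed for some $j < \delta$, and let $\Phi$ be such a matrix for $q_{j+1}$, say of size $a$. By Proposition \ref{fpd} the element $q_{j+1}$ is regular on $T_j$, and so it is regular on $N_j$. Hence $\Phi$ acts injectively on $N_j^a$. Define $N_{j+1}$ by the exact sequence
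\[
0 \rt N_j(-1)^a \xrightarrow{\Phi} N_j^a \rt N_{j+1} \rt 0.
\]
This module is generated in degree zero and is annihilated by $q_1,\ldots,q_{j+1}$. It has depth at least $e-j-1 = \dim T_{j+1}$, and its Hilbert series is $a(1-z)H_{N_j}(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
After a field extension we may assume that $k$ is infinite. Set $T = T_\delta$, $N = N_\delta$, $m = m_\delta$ and $E = G\otimes_T N$. Let $\mathbb{F}$ be the minimal graded free resolution of $G$ over $T$. By Proposition \ref{fpd} and the Auslander-Buchsbaum formula it has length $\dim T - g$.

The ring $T$ is Gorenstein, so the maximal Cohen-Macaulay module $N$ is an $r$-th syzygy for every $r$. Since $\pd_TG$ is finite we get $\Tor_i^T(G,N) = 0$ for $i > 0$. Thus $\mathbb{F}\otimes_T N$ is a resolution of $E$, of length $\dim T - g$, by modules of depth $\dim T$. It follows that $\depth E \geq g$. As $H_T(z) = (1+z)^\delta/(1-z)^{e-\delta}$, it also follows that
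\[
H_E(z) = \frac{H_G(z)H_N(z)}{H_T(z)} = m\,\frac{H_G(z)}{(1+z)^\delta}.
\]
Comparing the orders of the poles at $z = 1$ we see that $\dim E = d$.

Let $\ov{E}$ be the quotient of $E$ by an $E$-regular sequence of $g$ linear forms. Then $\dim_k \ov{E}_j = mp_j$, so $p_j \geq 0$ for all $j$. The $p_j$ are integers and $p_0 = 1$, since $1+z$ is a unit of $\Z[[z]]$ with constant term one. If $g < d$ then $\ov{E}$ has positive dimension. As it is generated in degree zero, $\ov{E}_j \neq 0$ for all $j \geq 0$. So the integers $p_j$ are all positive in this case.
\end{proof}

\section{The Lech--Hironaka inequality}
We can now prove the main result.

\begin{theorem}\label{main}
Let $(A,\m) \rt (B,\n)$ be a flat local homomorphism with separable residue field extension and with fiber $\ov{B}$ of dimension $d$. Assume that $G(\ov{B})$ satisfies \textup{(Q)}; this is so if $G(\ov{B})$ is defined by quadrics. Set
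\[
\delta = \edim A + \edim \ov{B} - \edim B, \qquad P(z) = \frac{H_{\ov{B}}(z)}{(1+z)^\delta}
\]
and $c = \min\{d,\ \depth G(\ov{B}) + 1\}$. Then
\[
H_B(z) \geq H_A(z)P(z) \quad \text{and} \quad P(z) \geq \frac{1}{(1-z)^c}.
\]
In particular $H_A(z) \leq H_B(z)$. If $\depth G(\ov{B}) \geq d-1$ then \textup{(LH$_i$)} holds for every $i \geq 0$.
\end{theorem}
\begin{proof}
By \ref{reduction} we may assume that we are in the situation of \ref{setup}. Set $G = G(\ov{B})$ and $g = \depth G$. By Theorem \ref{product}(2) we can apply Theorem \ref{positive} to $G$. It gives $P(z) \geq (1-z)^{-g}$, and it gives $P(z) \geq (1-z)^{-g-1}$ if $g < d$. This is the second inequality.

In particular $P(z)$ has non-negative coefficients, so multiplication by $P(z)$ preserves inequalities. By Theorem \ref{product}(1) and Corollary \ref{many} we get
\[
H_B(z) = H_\af(z)H_G(z) = (1+z)^\delta H_\af(z)\cdot P(z) \geq H_A(z)P(z).
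\]
The two inequalities give $H_B \geq H_A/(1-z)^c \geq H_A$. If $g \geq d-1$ then $c = d$, and we obtain (LH$_0$).
\end{proof}

The inequality extends to modules. For a finitely generated $A$-module $M$ set $H_M(z) = \sum_{n \geq 0}\mu(\m^nM)z^n$. We use the same notation for $B$-modules, with $\n$ in place of $\m$.

\begin{corollary}\label{modules}
Keep the hypotheses of Theorem \ref{main}. Let $M$ be a finitely generated $A$-module and set $M' = M\otimes_AB$. Then $H_{M'}(z) \geq H_M(z)P(z)$. In particular, for all $n \geq 1$,
\[
\mu(\n^nM') \geq \mu(\m^nM) + (\edim B - \edim A)\,\mu(\m^{n-1}M).
\]
\end{corollary}
\begin{proof}
For $r \geq 1$ the map of trivial extensions $A\ltimes M^r \rt B\ltimes (M')^r$ is obtained from $A \rt B$ by base change. So it is flat, with the same residue field extension and the same fiber. The Hilbert series of the two rings are $H_A + rzH_M$ and $H_B + rzH_{M'}$. Since $\mu(M) = \mu(M')$, the number $\delta$ is also unchanged. Theorem \ref{main} gives
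\[
H_B + rzH_{M'} \geq (H_A + rzH_M)P.
\]
Dividing by $r$ and letting $r$ tend to infinity we get the first assertion. The second follows because $P(z)$ has non-negative coefficients and begins with $1 + (\edim B - \edim A)z$.
\end{proof}

The bound $H_B \geq H_AP$ is attained for every value of $\delta$, and with fibers which need not be complete intersections.

\begin{example}\label{sharp}
Let $C$ be a Cohen-Macaulay standard graded $k$-algebra of dimension $s$ which is defined by quadrics. Write $H_C(z) = h(z)/(1-z)^s$. Let $q_1,\ldots,q_s \in C_2$ be a regular sequence and let $B$ be the completion of $C$ at its homogeneous maximal ideal. The map $A = k[[u_1,\ldots,u_s]] \rt B$ with $u_i \mapsto q_i$ is flat, and its fiber $C/(q_1,\ldots,q_s)$ is defined by quadrics. Here $\delta = s$ and $H_{\ov{B}}(z) = (1+z)^sh(z)$. So $P(z) = h(z)$ and $H_B = H_AP$.
\end{example}

On the other hand some hypothesis on the fiber is needed for this bound.

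\begin{example}\label{cubic}
Let $A = k[[v]]$ and $B = k[[v,x]]/(x^3 - vx)$. Then $B$ is free over $A$ and $\ov{B} = k[x]/(x^3)$. We have $\delta = 0$ and
\[
H_B(z) = \frac{1+z}{1-z}, \qquad H_A(z)P(z) = \frac{1+z+z^2}{1-z}.
\]
So $H_B \geq H_AP$ fails, although (LH$_0$) holds.
\end{example}

\begin{remark}
We do not know whether (LH$_1$) holds for all fibers which fail (Q). For fibers which satisfy (Q) two points are left open here. One is whether $c$ can be replaced by $d$ when $\depth G(\ov{B}) \leq d-2$. The other is whether the separability hypothesis can be dropped; it is automatic when $A/\m$ is perfect.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge Studies in Advanced Mathematics, vol.~39, Cambridge University Press, 1998.

\bibitem{BEH}
R.-O.~Buchweitz, D.~Eisenbud and J.~Herzog, \emph{Cohen-Macaulay modules on quadrics}, in: Singularities, representation of algebras, and vector bundles, Lecture Notes in Math., vol.~1273, Springer, 1987, 58--116.

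\bibitem{EG}
E.~G.~Evans and P.~Griffith, \emph{Order ideals of minimal generators}, Proc. Amer. Math. Soc. \textbf{86} (1982), 375--378.

\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III$_1$ and IV$_1$}, Publ. Math. IH\'ES \textbf{11} (1961) and \textbf{20} (1964).

\bibitem{Ha}
D.~Hanes, \emph{Special conditions on maximal Cohen-Macaulay modules, and applications to the theory of multiplicities}, Ph.D. thesis, University of Michigan, 1999.

\bibitem{Her}
B.~Herzog, \emph{Kodaira-Spencer maps in local algebra}, Lecture Notes in Math., vol.~1597, Springer, 1994.

\bibitem{HUB}
J.~Herzog, B.~Ulrich and J.~Backelin, \emph{Linear maximal Cohen-Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra \textbf{71} (1991), 187--202.

\bibitem{Hi}
H.~Hironaka, \emph{Certain numerical characters of singularities}, J. Math. Kyoto Univ. \textbf{10} (1970), 151--187.

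\bibitem{IMW}
S.~B.~Iyengar, L.~Ma and M.~E.~Walker, \emph{Multiplicities and Betti numbers in local algebra via lim Ulrich points}, Algebra Number Theory \textbf{16} (2022), 1213--1257.

\bibitem{LL}
T.~Larfeldt and C.~Lech, \emph{Analytic ramifications and flat couples of local rings}, Acta Math. \textbf{146} (1981), 201--208.

\bibitem{L1}
C.~Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. \textbf{4} (1960), 63--86.

\bibitem{L2}
C.~Lech, \emph{Inequalities related to certain couples of local rings}, Acta Math. \textbf{112} (1964), 69--89.

\bibitem{Ma1}
L.~Ma, \emph{Lech's conjecture in dimension three}, Adv. Math. \textbf{322} (2017), 940--970.

\bibitem{Ma2}
L.~Ma, \emph{Lim Ulrich sequences and Lech's conjecture}, Invent. Math. \textbf{231} (2023), 407--429.

\bibitem{OAI}
OpenAI, \emph{Lech's multiplicity conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{Ri}
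T.~Richter, \emph{Lech inequalities for deformations of singularities defined by power products of degree 2}, Beitr\"age Algebra Geom. \textbf{43} (2002), 33--37.

\bibitem{V}
W.~V.~Vasconcelos, \emph{Ideals generated by $R$-sequences}, J. Algebra \textbf{6} (1967), 309--316.

\end{thebibliography}

\end{document}
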